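\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{Quaternionic valuations, real determinants, and minima of convex functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\ch{\mathcal{H}}
\def\ck{\mathcal{K}}
\def\cs{\mathcal{S}}
\def\cp{\mathcal{P}}
\def\eps{\varepsilon}
\def\qed{ Q.E.D. }
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Mdet}{Mdet}
\DeclareMathOperator{\tr}{tr}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle
\begin{abstract}
Alesker used quaternionic pluripotential theory to construct
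translation invariant continuous valuations on $\HH^n$, among them
$Sp(n)Sp(1)$-invariant ones. We give a short elementary proof of his
theorem. A determinant identity turns each of these valuations into
a finite sum of Lebesgue integrals whose integrands are continuous
valuations at every point.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction.}\label{intro}
\setcounter{subsection}{1}

Our aim is to give a short proof of the main theorem of Alesker's
paper \cite{A05}, which produces valuations on convex subsets of
$\HH^n$ from the quaternionic Hessian. It is proved below in its
original generality as Theorem \ref{main}. Its consequence for the
group $Sp(n)Sp(1)$ is Corollary \ref{invariant}.

For a Euclidean space $V$ write $\ck(V)$ for the non-empty convex
compact subsets of $V$, with the Hausdorff metric. Write $\Conv(V)$
for the convex functions $V\to\RR$, with the topology of locally
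uniform convergence.

\begin{definition}
a) A \emph{valuation} on $\ck(V)$ is a scalar function $\phi$ with
$\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)$ whenever $K\cup L$ is
convex.

b) A \emph{valuation} on $\Conv(V)$ is a scalar function $\Phi$ with
$\Phi(\max\{u,v\})+\Phi(\min\{u,v\})=\Phi(u)+\Phi(v)$ whenever
$\min\{u,v\}$ is convex.
\end{definition}

Let $h_K$ be the supporting functional of $K\in\ck(\HH^n)$ and let
$D_2$ be the quaternionic Hessian. Alesker's theorem says that
\begin{equation}\label{val}
K\mapsto\int_{\HH^n}(D_2h_K)^k\cdot\psi
\end{equation}
is a translation invariant continuous $k$-homogeneous valuation for
every continuous compactly supported quaternionic form $\psi$ of
degree $n-k$. As $h_K$ is not smooth, three things require proof:
that (\ref{val}) makes sense, that it is continuous, and that it is
additive.

In \cite{A05} the first two come from the quaternionic
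Chern--Levine--Nirenberg theorem of \cite{A03}, extended to $k<n$ in
the language of positive currents. The third comes from a
quaternionic version of a formula of B{\l}ocki \cite{B}. Later Wan
and Wang \cite{WW} treated the analytic part by a calculus of closed
positive currents parallel to the complex one. B{\l}ocki's formula
can now be replaced by Knoerr's theorem that continuous local
measure-valued functionals on $\Conv(V)$ are valuations (\cite{K25},
Theorem A), but there existence and continuity are hypotheses.
Another route is to express $(D_2u)^k$ through minors of the real
Hessian. One can then use Fu's differential cycle \cite{F}, which is
an integral current. Alternatively one can pass to mixed real
Monge--Amp\`ere operators by representation theory, as Knoerr does
in \cite{K24}, and quote the real case \cite{A19}.

The proof given here has two steps. First, for smooth $u$,
\begin{equation}\label{step1}
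(D_2u)^k=\sum_{j=1}^m\det(A_j+\Hess u)\,\omega_j ,
\end{equation}
where $\Hess u$ is the real Hessian, the $A_j$ are constant positive
definite real matrices, and the $\omega_j$ are constant forms.
Second, a change of variables gives
\begin{equation}\label{step2}
\int\varphi(y)\det(A+\Hess u(y))\,dy=\int\varphi(p_u(x))\,dx ,
\end{equation}
where $p_u(x)$ is the minimum point of
$y\mapsto u(y)+\frac12\langle Ay,y\rangle-\langle x,y\rangle$. The
last integrand contains no derivatives of $u$, and for each fixed
$x$ it is a continuous valuation in $u$. This settles all three
questions together. No currents, cones of positive forms,
integration by parts or representation theory are needed. Beyond
textbook algebra, calculus and convexity we quote only the existence
of the Moore determinant, which is needed to state the theorem.

Several ingredients have predecessors. The closest is \cite{K24}:
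once Alesker's results are known, the existence of a decomposition
(\ref{step1}) can be deduced from Theorem 1.3 of that paper. The
algebra behind (\ref{step1}) is also closely related to the
description of null Lagrangians by Ball, Currie and Olver
\cite{BCO}, and to Shafiei's theorem on the apolar ideal of the
symmetric determinant \cite{Sh}. Formula (\ref{step2}) is
Aleksandrov's construction of the Monge--Amp\`ere measure \cite{Al},
written by means of Moreau's proximal map \cite{M}. For scalar $A$
it is the local Steiner formula behind the Hessian valuations of
Colesanti, Ludwig and Mussnig \cite{CLM}. The pointwise additivity
is a variant of their inclusion--exclusion theorem for
subdifferentials, and of the classical argument with nearest points
for curvature measures (\cite{S}, Chapter 4). Our contribution is
the direct derivation of (\ref{step1}) from the identity of Lemma
\ref{identity}, and the resulting self-contained proof. The results
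of \cite{A05} on non-convex plurisubharmonic functions are neither
used nor reproved.

The paper is arranged as follows. Section \ref{back} fixes the
definitions. Formula (\ref{step1}) is proved in Section \ref{la},
and the integral (\ref{step2}) is studied in Section \ref{an}.
Section \ref{valuations} combines them.

\section{Background.}\label{back}
Everything in this section is known. We write the definitions of
\cite{A05} in the standard coordinates.

\subsection{Quaternionic forms.}\label{forms}
Let $V=\HH^n$ be the space of quaternionic columns and put $N=4n$.
We identify $V$ with the Euclidean space $\RR^N$ by means of its
standard real basis $e_1,\dots,e_N$, and write $q=\sum_aq^ae_a$ with
$q^a\in\RR$. Let $\cs_N$ be the space of real symmetric
$N\times N$-matrices. It is spanned by the matrices
$q\otimes q:=(q^aq^b)$. Let $\ch_n$ be the real vector space of
quaternionic $n\times n$-matrices $H$ with $H^*=H$, and let
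${}^{\RR}H$ be the real matrix of the map $q\mapsto Hq$.

\begin{theorem}[see \cite{As}]\label{moore}
There is a unique real polynomial $\Mdet$ on $\ch_n$, the Moore
determinant, such that $(\Mdet H)^4=\det({}^{\RR}H)$ and
$\Mdet(Id)=1$. It is homogeneous of degree $n$.
\end{theorem}

Let $M$ be the linear functional on $Sym^n\ch_n$ with
$M(H^n)=\Mdet H$, the power being taken in the symmetric algebra.
For $0\le k\le n$ put
$$\Omega^{k,k}:=Sym^k\ch_n\,/\,\{\alpha\mid M(\alpha\cdot\beta)=0
\mbox{ for all }\beta\in Sym^{n-k}\ch_n\},$$
and put $\Omega^{k,k}:=0$ for $k>n$. Then
$\Omega^\bullet:=\bigoplus_k\Omega^{k,k}$ is a finite dimensional
commutative graded $\RR$-algebra, and $M$ identifies $\Omega^{n,n}$
with $\RR$. We regard elements of $\ch_n$ as elements of
$\Omega^{1,1}$.

Define a linear map $\pi:\cs_N\to\Omega^{1,1}$ by
$$\pi(S):=\sum_{a,b}S_{ab}\,e_ae_b^*,\qquad\mbox{so that }\quad
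\pi(q\otimes q)=qq^* .$$
The quaternionic Hessian of a real valued $C^2$ function $u$ is
$$D_2u=\Big(\frac{\partial^2u}{\partial\bar q_i\partial q_j}\Big)
=\pi(\Hess u).$$

As in \cite{A05}, $C_0$ stands for continuous functions with compact
support. For $\psi\in C_0(V,\Omega^{n-k,n-k})$ the product
$(D_2u)^k\cdot\psi$ is a real function, which we integrate against
the Lebesgue measure. (In \cite{A05} the values of $\psi$ carry an
extra factor $\Omega^{n,n}$, which makes this product a density. The
standard basis trivializes that factor.)

\subsection{Convex functions.}\label{convex}
Convolution with a smooth approximate identity shows that smooth
functions are dense in $\Conv(V)$. For $u\in\Conv(V)$ one sets
\begin{equation}\label{limit}
\int_V(D_2u)^k\cdot\psi:=\lim_{i\to\infty}\int_V(D_2u_i)^k\cdot\psi ,
\end{equation}
where $u_i\to u$ and the $u_i$ are convex and of class $C^2$. This
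agrees with the meaning of the integral in \cite{A05}, where the
current $(D_2u)^k$ is characterized by weak continuity under locally
uniform convergence. We do not assume that the limit exists or that
it is independent of the sequence. Both facts are proved in Theorem
\ref{functions}.

The supporting functional $h_K(y)=\max_{z\in K}\langle z,y\rangle$
lies in $\Conv(V)$ and depends continuously on $K$. One has
$h_{tK+z}=th_K+\langle z,\cdot\rangle$ for $t\ge0$ and $z\in V$. If
$K\cup L$ is convex, then
\begin{equation}\label{maxmin}
h_{K\cup L}=\max\{h_K,h_L\},\qquad h_{K\cap L}=\min\{h_K,h_L\}.
\end{equation}
The second equality holds because a segment joining maximum points
of $\langle\cdot,y\rangle$ on $K$ and on $L$ lies in $K\cup L$, and
so meets $K\cap L$.

\section{Some linear algebra.}\label{la}

\subsection{A determinant identity.}
The proof of the main theorem uses the quaternions only through the
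next fact. It also occurs in \cite{A05} (Lemma 3.2.3). We derive it
directly from the definition of $\Mdet$.

\begin{lemma}\label{square}
For every $q\in V$ one has $\pi(q\otimes q)^2=0$ in
$\Omega^\bullet$.
\end{lemma}
{\bf Proof.} We may assume that $n\ge2$. The image of
$x\mapsto qq^*x$ lies in $q\HH$, so ${}^{\RR}(qq^*)$ has rank at
most $4$. Hence for $H\in\ch_n$ the polynomial
$\det({}^{\RR}H+t\,{}^{\RR}(qq^*))$ has degree at most $4$ in $t$,
and its fourth root $\Mdet(H+tqq^*)$ has degree at most $1$. The
coefficient of $t^2$ gives $M((qq^*)^2\cdot H^{n-2})=0$. The powers
$H^{n-2}$ span $Sym^{n-2}\ch_n$, and the lemma follows. \qed

Let $X$ be the symmetric $N\times N$-matrix with entries
$$X_{ab}:=e_ae_b^*+e_be_a^*\in\Omega^{1,1}.$$
We treat it as a matrix over the \emph{commutative} ring
$\Omega^\bullet$, so products, traces and determinants have their
usual meaning. Note that $\tr(XS)=2\pi(S)$ for $S\in\cs_N$.

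\begin{lemma}\label{identity}
For every $S\in\cs_N$ one has
$$\det(I+XS)=(1-\pi(S))^{-2}=\sum_{k=0}^n(k+1)\,\pi(S)^k .$$
\end{lemma}
{\bf Proof.} Put $X(q,r):=\sum_{a,b}X_{ab}q^ar^b$, so that
$X(q,q)=2\pi(q\otimes q)$. By Lemma \ref{square},
$X(q+tr,q+tr)^2=0$ for all real $t$. The coefficient of $t^2$ is
$4X(q,r)^2+2X(q,q)X(r,r)$. Hence
$$X(q,r)^2=-\pi(r\otimes r)\,X(q,q).$$
For $S=r\otimes r$ this says that the symmetric matrices $XSX$ and
$-\pi(S)X$ have the same quadratic form in $q$. Therefore
$$XSX=-\pi(S)X ,$$
and by linearity this holds for all $S\in\cs_N$. Consequently
$(XS)^j=(-\pi(S))^{j-1}XS$ and $\tr((XS)^j)=2(-1)^{j-1}\pi(S)^j$ for
$j\ge1$. Now apply the formal identity $\det=\exp\tr\log$, valid
over any commutative $\RR$-algebra:
$$\det(I+XS)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}}{j}\tr((XS)^j)
=\exp\sum_{j\ge1}\frac{2\pi(S)^j}{j}=(1-\pi(S))^{-2}.$$
All the series terminate, since $\Omega^\bullet$ vanishes in degrees
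above $n$. \qed

\subsection{Reduction to real determinants.}
Interpolation now replaces $X$ by positive definite real matrices.

\begin{proposition}\label{decomposition}
Let $0\le k\le n$. There are positive definite matrices
$A_1,\dots,A_m\in\cs_N$ and elements
$\omega_1,\dots,\omega_m\in\Omega^{k,k}$ such that
$$\pi(S)^k=\sum_{j=1}^m\det(A_j+S)\,\omega_j\qquad
\mbox{for all }S\in\cs_N .$$
\end{proposition}
{\bf Proof.} Let $\cp$ be the space of real polynomials of degree at
most $N$ on $\cs_N$. A polynomial that vanishes on the open set of
positive definite matrices is zero. So there are positive definite
$B_1,\dots,B_m$ such that the evaluations at them form a basis of
$\cp^*$. Let $\ell_1,\dots,\ell_m$ be the dual basis of $\cp$. For
fixed $S$, expanding the polynomial $B\mapsto\det(I+BS)$ in this
basis gives
$$\det(I+BS)=\sum_j\det(I+B_jS)\,\ell_j(B)
=\sum_j\det(B_j^{-1}+S)\,\det(B_j)\,\ell_j(B).$$
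This is a polynomial identity in the entries of the symmetric matrix
$B$, so we may substitute $B=X$. By Lemma \ref{identity} the
component of degree $k$ of the left hand side becomes
$(k+1)\pi(S)^k$. Take $A_j:=B_j^{-1}$, and let $\omega_j$ be the
component of degree $k$ of $\det(B_j)\,\ell_j(X)/(k+1)$. \qed

\section{Some convex analysis.}\label{an}
Throughout this section $A\in\cs_N$ is a fixed positive definite
matrix.

\subsection{Minimum points.}
For $u\in\Conv(V)$ and $x\in V$ consider
$$F_{u,x}(y):=u(y)+\tfrac12\langle Ay,y\rangle-\langle x,y\rangle .$$
This function is strictly convex. It tends to $+\infty$ at infinity,
because $u$ has an affine minorant. So it has a unique minimum
point, which we denote by $p_u(x)$.

\begin{lemma}\label{minimum}
(1) The map $(u,x)\mapsto p_u(x)$ is continuous.

(2) If $|p_u(x)|\le R$, then $|x|\le2\max_{|y|\le R+1}|F_{u,0}(y)|$.

(3) If $u$, $v$ and $\min\{u,v\}$ are convex, then the points
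$p_{\min\{u,v\}}(x)$, $p_{\max\{u,v\}}(x)$ are the points $p_u(x)$,
$p_v(x)$ in some order.
\end{lemma}
{\bf Proof.} Write $f=F_{u,x}$ and $a=p_u(x)$.

(1) Let $\eps>0$. The minimum of $f$ on the sphere $|y-a|=\eps$ is
strictly larger than its value at $a$. The same is then true of
$F_{u',x'}$ for all $(u',x')$ close to $(u,x)$. By convexity the
minimum point of $F_{u',x'}$ lies inside this sphere.

(2) For every unit vector $e$ the inequality $f(a+e)\ge f(a)$ reads
$\langle x,e\rangle\le F_{u,0}(a+e)-F_{u,0}(a)$.

(3) Write $g=F_{v,x}$ and $b=p_v(x)$. By symmetry assume that
$f(a)\le g(b)$. Then $a$ is the minimum point of the strictly convex
function $F_{\min\{u,v\},x}=\min\{f,g\}$. Suppose that $g(b)<f(b)$.
Then $\min\{f,g\}$ equals $g$ near $b$, so it has a local minimum at
$b$. This forces $b=a$ and $g(b)<f(a)$, a contradiction. Thus
$f(b)\le g(b)$. The function $F_{\max\{u,v\},x}=\max\{f,g\}$ is
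therefore equal to $g(b)$ at $b$, and it is at least $g(b)$
everywhere. So its minimum point is $b$. \qed

\subsection{A change of variables.}
\begin{proposition}\label{real}
Let $\varphi\in C_0(V,\RR)$. Then
$$\Phi_{A,\varphi}(u):=\int_V\varphi(p_u(x))\,dx$$
is a continuous valuation on $\Conv(V)$. If $u$ is of class $C^2$,
then
$$\Phi_{A,\varphi}(u)=\int_V\varphi(y)\det(A+\Hess u(y))\,dy .$$
\end{proposition}
{\bf Proof.} By parts (1) and (2) of Lemma \ref{minimum},
$\varphi\circ p_u$ is continuous and has compact support. By the
same two parts, if $u_i\to u$ then the functions
$\varphi\circ p_{u_i}$ converge pointwise to $\varphi\circ p_u$ and
are supported in a common ball. They are bounded by $\max|\varphi|$,
so continuity follows by dominated convergence. By part (3) the
integrand is a valuation in $u$ for each $x$. Hence so is the
integral.

If $u$ is of class $C^2$, then $y=p_u(x)$ is equivalent to
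$x=Ay+\nabla u(y)$. Thus $y\mapsto Ay+\nabla u(y)$ is a $C^1$
bijection of $V$ with inverse $p_u$. Its Jacobian is
$\det(A+\Hess u)>0$, and the change of variables formula gives the
last assertion. \qed

\section{Valuations and the quaternionic Hessian.}\label{valuations}

\subsection{Valuations on convex functions.}
We first obtain the version of Alesker's theorem for convex
functions, which is recorded in \cite{A19}.

\begin{theorem}\label{functions}
Let $0\le k\le n$ and $\psi\in C_0(V,\Omega^{n-k,n-k})$. For every
$u\in\Conv(V)$ the limit (\ref{limit}) exists and does not depend on
the approximating sequence. The functional
$\Phi(u)=\int_V(D_2u)^k\cdot\psi$ is a continuous valuation on
$\Conv(V)$, and $\Phi(tu+l)=t^k\Phi(u)$ for all $t\ge0$ and all
linear functions $l$.
\end{theorem}
{\bf Proof.} Take $A_j$ and $\omega_j$ from Proposition
\ref{decomposition}, put
$\varphi_j:=\omega_j\cdot\psi\in C_0(V,\RR)$, and define
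\begin{equation}\label{formula}
\Phi:=\sum_{j=1}^m\Phi_{A_j,\varphi_j}.
\end{equation}
By Proposition \ref{real} this is a continuous valuation on
$\Conv(V)$, and for convex $u$ of class $C^2$
$$\Phi(u)=\int_V\sum_j\det(A_j+\Hess u)\,\omega_j\cdot\psi
=\int_V(D_2u)^k\cdot\psi .$$
Since $\Phi$ is continuous, the limit (\ref{limit}) equals $\Phi(u)$
for every $u\in\Conv(V)$ and every approximating sequence. The
equality $\Phi(tu+l)=t^k\Phi(u)$ holds for smooth $u$ because
$D_2(tu+l)=tD_2u$. It extends to all $u$ by continuity. \qed

\subsection{Valuations on convex sets.}
The next two statements are Theorem 4.2.1 and Corollary 4.2.2 of
\cite{A05}.

\begin{theorem}\label{main}
For every $0\le k\le n$ and every $\psi\in C_0(V,\Omega^{n-k,n-k})$
the formula
$$\phi(K):=\int_V(D_2h_K)^k\cdot\psi$$
defines a continuous valuation on $\ck(V)$ which is translation
invariant and $k$-homogeneous.
\end{theorem}
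{\bf Proof.} We have $\phi(K)=\Phi(h_K)$ with $\Phi$ as in Theorem
\ref{functions}. So $\phi$ is continuous, it is a valuation by
(\ref{maxmin}), and
$\phi(tK+z)=\Phi(th_K+\langle z,\cdot\rangle)=t^k\phi(K)$. \qed

The group $Sp(n)Sp(1)$ consists of the orthogonal maps
$g(q)=Uq\bar\lambda$, where $U$ is a quaternionic matrix with
$U^*U=Id$ and $\lambda$ is a unit quaternion. It acts on $\ch_n$ by
$g\cdot H=UHU^*$. This action preserves $\Mdet$, by the uniqueness
in Theorem \ref{moore}. Hence it extends to an action on
$\Omega^\bullet$ by automorphisms, which is trivial on
$\Omega^{n,n}$. A form $\psi$ is invariant if
$\psi(gy)=g\cdot\psi(y)$ for all $g$ and $y$.

\begin{corollary}\label{invariant}
If $\psi$ is $Sp(n)Sp(1)$-invariant, then so is the valuation $\phi$
of Theorem \ref{main}.
\end{corollary}
{\bf Proof.} Since $(gq)(gq)^*=Uqq^*U^*$, the equality
$\pi(gSg^T)=g\cdot\pi(S)$ holds for $S=q\otimes q$, and hence for
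all $S\in\cs_N$. For smooth $u$ it gives
$D_2(u\circ g^{-1})(gy)=g\cdot D_2u(y)$, and therefore
$\Phi(u\circ g^{-1})=\Phi(u)$. By continuity the last equality holds
on all of $\Conv(V)$. Finally, $h_{gK}=h_K\circ g^{-1}$. \qed

\begin{remark}
For convex sets formula (\ref{formula}) has a geometric form. Let
$z_j(K,x)$ be the point of $K$ nearest to $x$ with respect to the
scalar product $\langle A_j^{-1}\cdot,\cdot\rangle$. Then
$$\int_V(D_2h_K)^k\cdot\psi=\sum_{j=1}^m\int_V
\varphi_j\big(A_j^{-1}(x-z_j(K,x))\big)\,dx .$$
Indeed, let $A=A_j$, $z=z_j(K,x)$ and $y=A^{-1}(x-z)$. The point $y$
minimizes $F_{\langle z,\cdot\rangle,x}$. Moreover
$h_K\ge\langle z,\cdot\rangle$, with equality at $y$ because $z$ is
the nearest point. Hence $y=p_{h_K}(x)$.
\end{remark}

\begin{remark}
The proofs of Lemma \ref{identity} and Proposition
\ref{decomposition} apply to any linear map $\pi$ from $\cs_N$ to
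the degree one part of a finite dimensional commutative graded
$\RR$-algebra, provided that $\pi(q\otimes q)^2=0$ for all $q$. This
condition holds for the map on $\CC^n$ with $dd^cu=\pi(\Hess u)$,
since there $\pi(q\otimes q)$ is a decomposable $2$-form. So the
same argument proves the complex version of Theorem \ref{main}
(\cite{A05}, Theorem 4.1.3).
\end{remark}

\end{document}
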